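\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Av}{Av}

\title[A short proof of $\sigma$-localized Émery compactness]
{A short proof of Melnikov's $\sigma$-localized compactness theorem for semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melnikov proved that a convexly bounded sequence of semimartingales has forward convex combinations that converge in the Émery topology on each set of an increasing predictable cover of $\Omega\times[0,T]$. We give a short proof of this theorem and of its version with disjoint exceptional sets. No semimartingale is decomposed and no martingale inequality is used. One elementary selection lemma is applied twice, first to the quadratic variation and then to the Doléans measure. Integration by parts shows that these two objects control the Émery topology.
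\end{abstract}

\maketitle

\section{Introduction}

Fix $T<\infty$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t)_{t\le T},\PP)$ satisfying the usual conditions. Let $\cP$ be the predictable $\sigma$-field and $\cP_1$ the set of predictable processes $\xi$ with $|\xi|\le1$. Write $Z^*=\sup_{t\le T}|Z_t|$ and $[Z]=[Z,Z]$. Stochastic integrals $\xi\cdot Z$ start at $0$. Initial values then play no role in the theorem, so we take all semimartingales to start at $0$. The Émery topology is given by the metric
\[
 d(Z,Z')=\sup_{\xi\in\cP_1}\EE\big[(\xi\cdot(Z-Z'))^*\wedge1\big].
\]

\begin{theorem}[Melnikov \cite{Mel}]
Let $(X^n)$ be a sequence of semimartingales such that
\[
 \co\big\{|(\xi\cdot X^n)_T| : n\ge1,\ \xi\in\cP_1\big\}
\]
is bounded in probability. Then there are $Y^n\in\co\{X^k:k\ge n\}$, a semimartingale $Y$, and predictable sets $D_n\uparrow\Omega\times[0,T]$ such that, in the Émery topology as $n\to\infty$,
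\begin{enumerate}
\item[(i)] $\one_{D_m}\cdot Y^n\to\one_{D_m}\cdot Y$ for every $m$;
\item[(ii)] $\one_{G_n^c}\cdot Y^n\to Y$, where the $G_n=D_{n+1}\setminus D_n$ are disjoint predictable sets.
\end{enumerate}
\end{theorem}

Statement (i) is the main theorem of \cite{Mel} (Theorem~1 there), and (ii) is its disjoint version (Theorem~2 there).

\subsection*{Previous work}
The extraction of convergent averages from $L^1$-bounded sequences goes back to Komlós \cite{Kom}. Delbaen and Schachermayer gave an elementary version for convex combinations \cite[Lemma A1.1]{DS94} and a compactness principle for $H^1$-bounded martingales \cite{DS99}. The only earlier proof of the theorem above that I know is Melnikov's. It has four stages.
\begin{enumerate}
\item After a change of measure, an inequality of Yor bounds the maximal functions $(X^n)^*$.
\item A lemma of Diestel, Ruess and Schachermayer gives convex combinations with dominated maximal functions. A tail estimate then bounds the convex hull of their quadratic variations.
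\item Under a new measure the processes are split into martingales and compensators. Weak compactness, Mazur's lemma and the Burkholder--Davis--Gundy inequality give a second round of convex combinations whose martingale parts converge.
\item The compensators are written as integrals against one predictable increasing process, using a predictable Radon--Nikodým theorem. Komlós's theorem gives a third round of convex combinations. The Kadec--Pełczyński decomposition and Vitali's theorem finish the proof.
\end{enumerate}

\subsection*{What is new}
The contribution of this note is a simpler proof, which invokes none of the theorems named in (1)--(4). It rests on three changes.
\begin{itemize}
\item \emph{We select directly in the random inner product $[\,\cdot\,,\cdot\,]_T$.} Averaging over signs bounds $[X^n]_T^{1/2}$ in $L^1$. A single selection and an explicit density then give a Cauchy sequence for the seminorm $(\EE_\QQ[\,\cdot\,]_T)^{1/2}$. This replaces stages (1)--(3).
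\item \emph{We do not decompose the processes.} The drift of $Z$ enters only through the scalar measure $B\mapsto\EE_\QQ(\one_B\cdot Z)_T$. The ordinary Radon--Nikodým theorem therefore suffices, and the same selection lemma applies again.
\item \emph{The localizing sets are explicit.} They are given by formula \eqref{eq:D}, and (ii) follows by passing to a subsequence. No splitting theorem is needed.
\end{itemize}

From \cite{Mel} we keep two ideas: to change the measure so that quadratic variations become integrable (see also Mémin \cite{Mem}), and to take convex combinations of drift densities on $\cP$. The devices in Section~2 are classical in nature and are credited there. We prove all of them.

\subsection*{What is assumed}
Besides basic measure theory we use three standard facts.
\begin{enumerate}
\item[(F1)] \emph{The rules of stochastic integration} for bounded predictable integrands \cite[Chapters II and IV]{Pro}. These are linearity, associativity, stopping, dominated convergence in probability, the identities $[\xi\cdot Z]=\xi^2\cdot[Z]$ and $Z^2=2Z_-\cdot Z+[Z]$, and the convergence in probability of sums of squared increments to $[Z]_T$. Semimartingales, integrals and brackets are unchanged by an equivalent change of measure.
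\item[(F2)] \emph{The metric $d$ is complete} \cite{Eme}. Note that $(Z^n)$ is $d$-Cauchy if and only if, for each $\eps>0$, $\sup_{\xi\in\cP_1}\PP((\xi\cdot(Z^n-Z^m))^*>\eps)\to0$ as $n,m\to\infty$. Hence Cauchy sequences, and likewise convergent ones, are the same under equivalent measures.
\item[(F3)] \emph{A convex set of nonnegative random variables that is bounded in probability is bounded in $L^1(\PP')$ for some probability $\PP'\sim\PP$}; see \cite{Yan} and \cite[Lemma 2.3]{BS}. This is also the starting point of \cite{Mel}. A proof is recalled in the appendix.
\end{enumerate}

\section{Two lemmas}

The first lemma is a Komlós-type statement for random inner products. Its proof is the familiar optimization over convex hulls of tails; compare \cite[Lemma A1.1]{DS94} and \cite[\S2.1]{BSV}.

\begin{lemma}\label{lem:select}
Let $\nu$ be a finite measure, $V$ a real vector space, and $\langle\cdot,\cdot\rangle:V\times V\to L^0(\nu)$ a symmetric bilinear map with $\langle x,x\rangle\ge0$. Put $|x|=\langle x,x\rangle^{1/2}$. If $x_n\in V$ and $C=\sup_n\int|x_n|\,d\nu<\infty$, then there are $y_n\in\co\{x_k:k\ge n\}$ such that, at $\nu$-almost every point,
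\[
 |y_{n+1}-y_n|\le2^{-n}\quad\text{for all sufficiently large }n.
\]
\end{lemma}

\begin{proof}
Put $\varphi(x)=\sqrt{1+|x|^2}$ and $\Delta(x,y)=\varphi(x)+\varphi(y)-2\varphi(\frac{x+y}2)$. On the Euclidean plane $\varphi$ is strictly convex. There $\Delta\ge0$, and by compactness, for all $\eps,R>0$ there is $\delta>0$ such that
\[
 \Delta(x,y)\ge\delta\quad\text{whenever}\quad |x|\le R,\ \ |y|\le R,\ \ |x-y|\ge\eps.
\]
These facts and the triangle inequality hold a.e.\ for any $x,y\in V$. Indeed, the Gram matrix of $x,y$ is a.e.\ positive semidefinite (test it on rational vectors), so it is a.e.\ the Gram matrix of two vectors in the plane.

Let $\Gamma_n=\co\{x_k:k\ge n\}$. Since $\int|x|\,d\nu\le C$ on $\Gamma_1$, the numbers $\gamma_n=\inf_{x\in\Gamma_n}\int\varphi(x)\,d\nu$ increase to a finite limit $\gamma$. Choose $y_n\in\Gamma_n$ with $\int\varphi(y_n)\,d\nu\le\gamma_n+1/n$. For $m\ge n$ the midpoint of $y_n$ and $y_m$ lies in $\Gamma_n$, so $\int\Delta(y_n,y_m)\,d\nu\le\gamma-\gamma_n+2/n$. By Markov's inequality,
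\[
 \nu(|y_n-y_m|\ge\eps)\le\frac{2C}R+\frac{\gamma-\gamma_n+2/n}{\delta}.
\]
As $R$ is arbitrary, the left side tends to $0$ when $n,m\to\infty$. Pass to a subsequence with $\nu(|y_{n+1}-y_n|>2^{-n})\le2^{-n}$ and apply the Borel--Cantelli lemma.
\end{proof}

The second lemma concerns a single semimartingale $Z$. Put
\[
 N_\PP(Z)=\sup_{\xi\in\cP_1}\EE|(\xi\cdot Z)_T|.
\]
This is the $L^1$-integrator seminorm, and (a) and (b) below belong to the theory of integrators; see Bichteler \cite{Bic}. The measure in (b) goes back to Doléans \cite{Dol}, and our proof of (b) uses the $L^1$ case of the Brezis--Lieb observation \cite{BL}. The stopping argument in (c) is in the manner of Lenglart \cite{Len}. We write $\|\mu\|$ for the total variation norm.

\begin{lemma}\label{lem:one}
Suppose that $N=N_\PP(Z)<\infty$. Then:
\begin{enumerate}
\item[(a)] $\EE\big([Z]_T^{1/2}\big)\le\sqrt3\,N$.
\item[(b)] $\mu_Z(B)=\EE(\one_B\cdot Z)_T$ defines a signed measure on $\cP$. It satisfies $\int\xi\,d\mu_Z=\EE(\xi\cdot Z)_T$ for all bounded predictable $\xi$, and $\|\mu_Z\|\le N$.
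\item[(c)] For all $\xi\in\cP_1$ and $\eps>0$,
\[
 \eps^2\,\PP\big((\xi\cdot Z)^*>\eps\big)\le\EE[Z]_T+2\eps\|\mu_Z\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $z_1,\dots,z_l$ be the increments of $Z$ along a deterministic partition of $[0,T]$, and let $v=\sum z_j^2$. For each choice of signs, $s=\sum\pm z_j$ is the integral of an element of $\cP_1$, so $\EE|s|\le N$. Let $\Av$ denote the average over the $2^l$ choices. Then $\Av s^2=v$ and $\Av s^4\le3v^2$, so Hölder's inequality gives $v\le(\Av|s|)^{2/3}(3v^2)^{1/3}$. This is Khintchine's inequality $\sqrt v\le\sqrt3\Av|s|$. Hence $\EE\sqrt v\le\sqrt3\,N$. Let the mesh tend to $0$ and use Fatou's lemma.

(b) The set function $\mu_Z$ is finitely additive. Let $B_k\downarrow\emptyset$ in $\cP$ and put $g_k=(\one_{B_k}\cdot Z)_T$, so that $g_k\to0$ in probability. Countable additivity will follow from $\EE|g_k|\to0$.

Fix $j$ and $\xi\in\cP_1$, and put $f=(\xi\one_{B_j^c}\cdot Z)_T$. For $k\ge j$ we have $\xi\one_{B_j^c}+\one_{B_k}\in\cP_1$, so $\EE|f+g_k|\le N$. The variables $|f+g_k|-|g_k|$ are dominated by $|f|$ and tend to $|f|$ in probability. Therefore
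\[
 \EE|f|+\limsup_k\EE|g_k|\le N.
\]
Let $j\to\infty$, using Fatou's lemma, and then take the supremum over $\xi$. This gives $N+\limsup_k\EE|g_k|\le N$, as required. The integral formula extends from simple to bounded $\xi$ by uniform approximation, and it implies $\|\mu_Z\|\le N$.

(c) Put $I=\xi\cdot Z$ and $\tau=\inf\{t:|I_t|>\eps\}\wedge T$. Then $|I_\tau|\ge\eps$ on $\{I^*>\eps\}$, and the predictable process $\eta=\one_{(0,\tau]}I_-\xi$ satisfies $|\eta|\le\eps$. Integration by parts gives
\[
 I_\tau^2=[I]_\tau+2(\eta\cdot Z)_T\le[Z]_T+2(\eta\cdot Z)_T.
\]
Take expectations and use (b).
\end{proof}

\section{Proof of the theorem}

By (F3) we may replace $\PP$ by an equivalent probability and assume that $C=\sup_nN_\PP(X^n)<\infty$. The same bound then holds for all convex combinations of the $X^n$.

\subsection*{Step 1: the quadratic variations}
By Lemma~\ref{lem:one}(a), we can apply Lemma~\ref{lem:select} to $(X^n)$ with $\nu=\PP$ and $\langle Z,Z'\rangle=[Z,Z']_T$. We obtain $U^n\in\co\{X^k:k\ge n\}$ such that, almost surely, $[U^{n+1}-U^n]_T\le4^{-n}$ for large $n$. Hence
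\[
 S=[U^1]_T+\sum_{n\ge1}2^n[U^{n+1}-U^n]_T<\infty\quad\text{a.s.}
\]
Define $\QQ\sim\PP$ by $d\QQ=c\,(1+S)^{-1}d\PP$, where $c$ is the normalizing constant. Then $N_\QQ(U^n)\le cC$ and $\EE_\QQ S\le c$. Consider the seminorm
\[
 q(Z)=(\EE_\QQ[Z]_T)^{1/2}.
\]
We have $q(U^1)\le\sqrt c$ and $q(U^{n+1}-U^n)\le2^{-n/2}\sqrt c$, so $(U^n)$ is $q$-Cauchy.

From now on Lemma~\ref{lem:one} is applied, and $\mu_Z$ is computed, under $\QQ$. The $U^n$ lie in the vector space $\cZ$ of semimartingales for which $N_\QQ$ and $q$ are finite. The map $Z\mapsto\mu_Z$ is linear on $\cZ$. For $Z\in\cZ$ and $B\in\cP$ we have $\one_B\cdot Z\in\cZ$ and
\begin{equation}\label{eq:restrict}
 q(\one_B\cdot Z)^2=\EE_\QQ\int_0^T\one_B\,d[Z],\qquad \mu_{\one_B\cdot Z}=\one_B\,\mu_Z.
\end{equation}

\subsection*{Step 2: the Doléans measures}
Since $\|\mu_{U^n}\|\le cC$, the measure $\nu=\sum_n2^{-n}|\mu_{U^n}|$ on $\cP$ is finite, and the densities $d\mu_{U^n}/d\nu$ are bounded in $L^1(\nu)$. Apply Lemma~\ref{lem:select} to these densities, with the pointwise product as $\langle\cdot,\cdot\rangle$, and use the same convex weights on the processes. We obtain
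\[
 Y^n\in\co\{U^k:k\ge n\}\subset\co\{X^k:k\ge n\}
\]
whose densities $b_n=d\mu_{Y^n}/d\nu$ satisfy $|b_{n+1}-b_n|\le2^{-n}$ for large $n$, outside a predictable $\nu$-null set. Choose the versions of the $b_n$ that vanish on this null set. Then the predictable sets
\begin{equation}\label{eq:D}
 D_n=\big\{|b_{k+1}-b_k|\le2^{-k}\text{ for all }k\ge n\big\}
\end{equation}
increase to all of $\Omega\times[0,T]$. The limit $b=\lim b_n$ exists everywhere, lies in $L^1(\nu)$ by Fatou's lemma, and satisfies $|b_n-b|\le2^{1-n}$ on $D_n$. The sequence $(Y^n)$ is still $q$-Cauchy, because a set and its convex hull have the same $q$-diameter.

\subsection*{Step 3: the limit}
Put $W^n=\one_{D_n}\cdot Y^n$. By \eqref{eq:restrict}, $\mu_{W^n}$ has density $\one_{D_n}b_n$, and
\[
 \int|\one_{D_n}b_n-b|\,d\nu\le2^{1-n}\|\nu\|+\int_{D_n^c}|b|\,d\nu\longrightarrow0.
\]
So $(\mu_{W^n})$ is Cauchy in total variation. Next, for every $k$,
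\[
 q(Y^n-W^n)=q(\one_{D_n^c}\cdot Y^n)\le q(Y^n-Y^k)+q(\one_{D_n^c}\cdot Y^k).
\]
For fixed $k$ the last term tends to $0$ as $n\to\infty$, by \eqref{eq:restrict} and dominated convergence. Letting $n\to\infty$ and then $k\to\infty$ gives $q(Y^n-W^n)\to0$. So $(W^n)$ is $q$-Cauchy.

Lemma~\ref{lem:one}(c), applied to $W^n-W^m$, now shows that $(W^n)$ is Cauchy in the Émery metric. By (F2) it converges to a semimartingale $Y$. For fixed $m$ and $n\ge m$ we have $\one_{D_m}\cdot Y^n=\one_{D_m}\cdot W^n$, and hence
\[
 d(\one_{D_m}\cdot Y^n,\one_{D_m}\cdot Y)\le d(W^n,Y)\longrightarrow0.
\]
This proves (i).

\subsection*{Step 4: disjoint sets}
For fixed $n$, \eqref{eq:restrict} and Lemma~\ref{lem:one}(c) show that $\one_{D_j^c}\cdot Y^n\to0$ in the Émery topology as $j\to\infty$. So we can choose $n_1<n_2<\cdots$ inductively with
\[
 d\big(\one_{D_{n_{k+1}}^c}\cdot Y^{n_k},0\big)\le1/k.
\]
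Relabel $(Y^{n_k},W^{n_k},D_{n_k})$ as $(Y^k,W^k,D_k)$. This preserves (i), and with $G_k=D_{k+1}\setminus D_k$,
\[
 \one_{G_k^c}\cdot Y^k=W^k+\one_{D_{k+1}^c}\cdot Y^k\longrightarrow Y.
\]
This proves (ii). \qed

\section{Two remarks}

\begin{remark}
The quadratic variation needs no localization: our sequence also satisfies $[Y^n-Y]_T\to0$ in probability. Indeed, $[Y^n-W^n]_T\to0$ in probability by Step~3, and $[W^n-Y]_T\to0$ in probability because $W^n\to Y$ in the Émery topology (see \cite{Kar}). In particular, the jumps of $Y^n$ converge to those of $Y$ uniformly on $[0,T]$, in probability. This is not part of Theorems 1 and 2 of \cite{Mel}.
\end{remark}

\begin{remark}
Completeness of $d$ is used once, to supply the limit of $(W^n)$. It can be traded for the canonical decomposition used in \cite{Mel}. Under $\QQ$, each $Z\in\cZ$ decomposes as $M+A$ with $q(M)\le q(Z)$ and $\EE_\QQ\operatorname{var}(A)_T=\|\mu_Z\|$. By the two Cauchy properties in Step~3, the martingale parts of the $W^n$ converge in $L^2(\QQ)$ and their compensators converge in expected variation. The sum of the two limits is $Y$.
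\end{remark}

\appendix
\section{Proof of the classical fact (F3)}

Let $K\ne\emptyset$ be a convex set of nonnegative random variables with $\theta(t)=\sup_{f\in K}\PP(f>t)\to0$ as $t\to\infty$. Let $H$ be the closure in $L^2(\PP)$ of
\[
 \{h\in L^2(\PP):h\le f\text{ for some }f\in K\}.
\]
The set $H$ is convex and stable under $h\mapsto h\wedge k$ for constants $k$. Each $h\in H$ satisfies $\PP(h>t)\le\theta(t)$.

For an integer $k\ge1$, let $p_k$ be the point of $H$ nearest to the constant $k$. Since $p_k\wedge k$ is at least as near, $p_k\le k$. Thus $g_k=k-p_k\ge0$ and $\PP(g_k=0)\le\theta(k-1)\to0$. The projection inequality says that $\EE(g_kh)\le m_k:=\EE(g_kp_k)$ for all $h\in H$. Taking $h=f\wedge j$ and letting $j\to\infty$ gives $0\le\EE(g_kf)\le m_k$ for all $f\in K$. Hence
\[
 g=\sum_{k\ge1}\frac{2^{-k}g_k}{1+m_k+\EE g_k}
\]
is a.s.\ positive, with $\EE g\le1$ and $\sup_{f\in K}\EE(gf)\le1$. Take $d\PP'=(g/\EE g)\,d\PP$. \qed

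\begin{thebibliography}{99}

\bibitem{BSV} M. Beiglböck, W. Schachermayer and B. Veliyev, \emph{A short proof of the Doob--Meyer theorem}, Stochastic Process. Appl. 122 (2012), 1204--1209.

\bibitem{Bic} K. Bichteler, \emph{Stochastic integration and $L^p$-theory of semimartingales}, Ann. Probab. 9 (1981), 49--89.

\bibitem{BS} W. Brannath and W. Schachermayer, \emph{A bipolar theorem for $L^0_+(\Omega,\mathcal F,\mathbf P)$}, Séminaire de Probabilités XXXIII, Springer, 1999, 349--354.

\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{DS94} F. Delbaen and W. Schachermayer, \emph{A general version of the fundamental theorem of asset pricing}, Math. Ann. 300 (1994), 463--520.

\bibitem{DS99} F. Delbaen and W. Schachermayer, \emph{A compactness principle for bounded sequences of martingales with applications}, Seminar on Stochastic Analysis, Random Fields and Applications, Birkhäuser, 1999, 137--173.

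\bibitem{Dol} C. Doléans, \emph{Existence du processus croissant naturel associé à un potentiel de la classe (D)}, Z. Wahrsch. Verw. Gebiete 9 (1968), 309--314.

\bibitem{Eme} M. Émery, \emph{Une topologie sur l'espace des semimartingales}, Séminaire de Probabilités XIII, Springer, 1979, 260--280.

\bibitem{Kar} C. Kardaras, \emph{On the closure in the Emery topology of semimartingale wealth-process sets}, Ann. Appl. Probab. 23 (2013), 1355--1376.

\bibitem{Kom} J. Komlós, \emph{A generalization of a problem of Steinhaus}, Acta Math. Acad. Sci. Hungar. 18 (1967), 217--229.

\bibitem{Len} E. Lenglart, \emph{Relation de domination entre deux processus}, Ann. Inst. H. Poincaré Sect. B 13 (1977), 171--179.

\bibitem{Mel} V. Melnikov, \emph{Limit theorems for $\sigma$-localized Émery convergence}, arXiv:2408.03476, version dated October 2024.

\bibitem{Mem} J. Mémin, \emph{Espaces de semi martingales et changement de probabilité}, Z. Wahrsch. Verw. Gebiete 52 (1980), 9--39.

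\bibitem{Pro} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2005.

\bibitem{Yan} J.-A. Yan, \emph{Caractérisation d'une classe d'ensembles convexes de $L^1$ ou $H^1$}, Séminaire de Probabilités XIV, Springer, 1980, 220--222.

\end{thebibliography}

\end{document}
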